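\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rhp}{Riemann-Hilbert Problem}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bb}{\mathbf}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{Dispersive Asymptotics for the Defocusing Nonlinear Schr\"odinger Equation with $L^1$ Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the large-$t$ behavior, uniformly in $x$, of the solution of the defocusing cubic Schr\"odinger equation on the line for arbitrary data in $L^1\cap L^2$. The leading term is explicit, and the error is controlled by the tail of the data in $L^1$. In particular, the solution obeys an $L^1\to L^\infty$ dispersive estimate. When $\langle x\rangle^\beta q_0\in L^2$ with $\frac12<\beta<\frac52$, the classical asymptotic formula holds with error $o(t^{-1/4-\beta/2})$, and we prove that this is optimal. The proof is by a $\dbar$ method in which the jump is extended off the real axis using the Jost solutions of the initial data.
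\end{abstract}
\maketitle

\section{Introduction}

We study the Cauchy problem for the defocusing nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
\ii q_t+q_{xx}-2|q|^2q=0,\qquad q(x,0)=q_0(x).
\end{equation}
For $q_0\in L^2(\R)$ it has a unique global solution in $C_tL^2_x\cap L^4_{t,\mathrm{loc}}L^\infty_x$, and $q_0\mapsto q(\cdot,t)$ is continuous on $L^2$ \cite{Ts}. If also $q_0\in L^1(\R)$, then $q_0$ has a continuous reflection coefficient $r(z)$, $z\in\R$, with $\sup|r|<1$ (see Section~\ref{sec:jost}). Put
\begin{equation}\label{gamma}
\nu:=-\frac1{2\pi}\ln(1-|r|^2),\qquad
\gamma(r):=\sqrt{\frac\nu2}\,\exp\left[\ii\left(\frac\pi4+\arg\Gamma(\ii\nu)-\arg r-\nu\ln2\right)\right].
\end{equation}
Because $\Gamma(1+\ii\nu)=\ii\nu\Gamma(\ii\nu)$, the function $\gamma(r)$ is $\bar r$ times a smooth function of $|r|^2\in[0,1)$. With $z_0:=-x/(4t)$, the classical description of the solution as $t\to+\infty$ is
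\begin{equation}\label{classical}
q(x,t)=t^{-1/2}\gamma(r(z_0))\,\ee^{\ii x^2/(4t)+\ii\Phi^{\mathrm{cl}}(x,t)}+\cE(x,t),
\end{equation}
where $\cE$ is an error term and
\begin{equation}\label{ell}
\Phi^{\mathrm{cl}}(x,t):=-\nu(z_0)\ln(4t)-2\ell(z_0),\qquad
\ell(z):=\int_0^\infty\frac{\nu(z-s)-\nu(z)\bb 1_{s<1}}{s}\dd s .
\end{equation}
An integration by parts in $\ell$ gives the form in which \eqref{classical} appears in \cite{DZ03,DMM}.

The formula goes back to Segur and Ablowitz \cite{SA}, Zakharov and Manakov \cite{ZM}, and Its \cite{Its}. Deift and Zhou proved it for smooth, rapidly decaying data \cite{DZ94}, and obtained an expansion to all orders for Schwartz data \cite{DZhigher}. In \cite{DZ03} they showed that $\|\cE(\cdot,t)\|_\infty=\cO(t^{-1/2-\kappa})$ for each $\kappa<\frac14$ if $q_0\in H^{1,1}(\R)$, meaning that $q_0,q_0',xq_0\in L^2$. Using the $\dbar$ method of McLaughlin and Miller \cite{MM}, Dieng, McLaughlin and Miller \cite{DM,DMM} improved this to $\cO(t^{-3/4})$, and suggested that this bound is sharp.

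Other work has varied the hypotheses. Write $L^{2,\beta}:=\{f:\langle x\rangle^\beta f\in L^2\}$. For the focusing equation, Cuccagna and Pelinovsky \cite{CP} extended the $\dbar$ analysis to $L^{2,\beta}$ with $\frac12<\beta\le1$. Small data in weighted $L^2$ spaces can be handled without integrability \cite{HN,IT}. Higher-order terms under finite regularity and decay are computed by Liu and Yang \cite{LY} and, for small data, by Jendrej and Salvi \cite{JS}. Most recently, Chen \cite{Chen} obtained asymptotics in the $L^2$ norm for all $L^2$ data, with a phase specified by an approximation procedure. He also constructed a smooth datum in $L^1\cap L^2$ for which modified scattering with a fixed profile fails.

For the linear equation, uniform asymptotics require only $q_0\in L^1$. We prove that the same is true for \eqref{nls}, once the phase is correctly chosen. Let $\nu(s;y)$ denote the function $\nu(s)$ belonging to the truncated datum $q_0\bb 1_{(y,\infty)}$, and define
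\begin{equation}\label{Phi}
\Phi(x,t):=2\int_\R\psi\big(t^{1/2}|s-z_0|\big)\,\frac{\nu(s;x+4ts)}{s-z_0}\dd s,\qquad
\psi:=\bb 1_{[1,\infty)}+\bb 1_{[1,2)} .
\end{equation}
Radiation with spectral parameter $s$ has velocity $-4s$, so $\nu(s;x+4ts)$ measures the part of it that lies to the right of $x$ at time $t$. The second term in $\psi$ is a Richardson extrapolation, which removes the first-order effect of the cutoff. Finally, let
\[
\omega(y):=y^2\ln^2(\ee/|y|)\quad\text{for }|y|\le1,\qquad \omega(y):=1\quad\text{for }|y|\ge1 .
\]
This weight is a nondecreasing function of $|y|$. Our main result is the following.

\begin{thm}\label{main}
Let $q_0\in L^1(\R)\cap L^2(\R)$ with $\|q_0\|_1\le m$. The integral \eqref{Phi} converges absolutely, and there is a constant $C$ depending only on $m$ such that for all $t>0$
\begin{equation}\label{mainest}
\left\|q(x,t)-t^{-1/2}\gamma(r(z_0))\,\ee^{\ii x^2/(4t)+\ii\Phi(x,t)}\right\|_{L^\infty_x}
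\le Ct^{-1/2}\int_\R\omega\big(t^{-1/2}y\big)|q_0(y)|\dd y .
\end{equation}
In particular, the left-hand side is $o(t^{-1/2})$ as $t\to+\infty$, and
\begin{equation}\label{disp}
\|q(\cdot,t)\|_\infty\le C\,t^{-1/2}\|q_0\|_1,\qquad t>0.
\end{equation}
\end{thm}

A logarithmic moment suffices to recover the classical phase.

\begin{cor}\label{cor}
Suppose in addition that $\int\ln(2+|y|)|q_0(y)|\dd y<\infty$. Then $\ell(z)$ converges absolutely, and the error in \eqref{classical} satisfies
\begin{equation}\label{corest}
\|\cE(\cdot,t)\|_\infty\le Ct^{-1/2}\int_\R\Big[\omega\big(t^{-1/2}y\big)+\ln_+\big(t^{-1/2}|y|\big)\Big]|q_0(y)|\dd y,\qquad t>0.
\end{equation}
Hence, as $t\to+\infty$,
\begin{equation}\label{rates}
\|\cE(\cdot,t)\|_\infty=\begin{cases}
o(t^{-1/2})&\text{always},\\
o(t^{-1/4-\beta/2})&\text{if }q_0\in L^{2,\beta},\ \frac12<\beta<\frac52,\\
\cO(t^{-3/2}\ln^2t)&\text{if }y^2q_0\in L^1.
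\end{cases}
\end{equation}
\end{cor}

These rates are optimal. To state this, set $\cE^*(t):=\sup_{t\le\tau\le2t}\tau^{1/2}\|\cE(\cdot,\tau)\|_\infty$.

\begin{thm}\label{sharp}
\begin{enumerate}
\item[(i)] If $q_0\ge0$ is nonzero and satisfies the hypotheses of Corollary~\ref{cor}, then there is $c>0$ such that $\cE^*(t)\ge c\int\min(1,y^2/t)\,q_0(y)\dd y$ for $t\ge1$.
\item[(ii)] Let $\frac12<\beta<\frac52$, and let $\epsilon(t)>0$ tend to zero as $t\to+\infty$. There is a datum lying in $L^{2,\beta}$ together with all of its derivatives for which
$\limsup_{t\to+\infty}\epsilon(t)^{-1}t^{1/4+\beta/2}\|\cE(\cdot,t)\|_\infty=\infty$.
\item[(iii)] For every nonzero Schwartz datum there is $c>0$ such that $\cE^*(t)\ge ct^{-1}\ln^2t$ for large $t$.
\end{enumerate}
\end{thm}

We make several comments on these results.
\begin{itemize}
\item Theorem~\ref{main} needs no weight, no derivative and no smallness. The $L^2$ hypothesis serves only to define $q$ and $\Phi$, and does not affect the constant. To our knowledge, \eqref{disp} is new even for small data.
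\item For $q_0\in H^{1,1}$, the bound $\cO(t^{-3/4})$ of \cite{DMM} improves to $o(t^{-3/4})$. By Theorem~\ref{sharp}(ii), no further improvement is possible. Thus the exponent is sharp, as those authors expected, although no single datum attains it.
\item For $\beta\le1$, the exponent in \eqref{rates} is the one to be expected from \cite{CP}. It persists without logarithmic loss for all $\beta<\frac52$. The limiting rate $t^{-3/2}\ln^2t$ is that of the second term in the known expansions \cite{DZhigher,JS}, and is reached here with two moments in $L^1$.
\item Neither the $L^1$ norm in Theorem~\ref{main} nor the logarithmic moment in Corollary~\ref{cor} can be dispensed with. See the remarks at the end of the paper.
\end{itemize}

We use the following standard description of the solution for $q_0\in C_c^\infty(\R)$; see \cite{BC,DZ03}.
\begin{rhp}\label{rhp}
Given $(x,t)$, find a bounded $2\times2$ matrix $\bb M(z)=\bb M(z;x,t)$ with these properties.
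\begin{itemize}
\item[]\textbf{Analyticity:} $\bb M$ is analytic in $\C\setminus\R$ and has continuous boundary values $\bb M_\pm$ from $\pm\operatorname{Im}z>0$.
\item[]\textbf{Jump condition:} $\bb M_+=\bb M_-\bb V$ on $\R$, where
\[
\bb V(z;x,t):=\begin{pmatrix}1-|r(z)|^2&-\overline{r(z)}\ee^{-\ii(4tz^2+2xz)}\\ r(z)\ee^{\ii(4tz^2+2xz)}&1\end{pmatrix}.
\]
\item[]\textbf{Normalization:} $\bb M(z)=\mathbb I+z^{-1}\bb M_1+o(z^{-1})$ as $z\to\infty$.
\end{itemize}
\end{rhp}
This problem has a unique solution, and $q(x,t)=2\ii(\bb M_1)_{12}$.

In \cite{DMM}, $r$ is extended into the plane essentially as a function of $\operatorname{Re}z$, so that $r'$ enters the $\dbar$ problem. Our main new idea is to extend instead by means of the solution $\bb M(z;y,0)$ at time zero, evaluated at $y=x+4t\operatorname{Re}z$. The $\dbar$ derivative of this extension is controlled by $q_0$ itself.

\section{Another approach to the corresponding linear problem}\label{sec:linear}

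Throughout, $z=u+\ii v$ and $\dbar=\frac12(\partial_u+\ii\partial_v)$. For the equation $\ii q_t+q_{xx}=0$, the analogue of Theorem~\ref{main} is immediate from the explicit propagator. We describe an argument for the dispersive estimate that avoids the propagator, and so has a nonlinear counterpart. By symmetry it is enough to consider $(x,t)=(0,\frac14)$. For a datum $p\in C_c^\infty$,
\[
q(0,\tfrac14)=\frac1\pi\int_\R\hat p(u)\ee^{-\ii u^2}\dd u,\qquad \hat p(u):=\int_\R p(y)\ee^{2\ii uy}\dd y.
\]
Cut the Fourier integral at the moving point $y=u$, by setting
\[
h_\pm(z):=\ee^{\ii|z|^2}\int_{\pm(y-u)>0}p(y)\ee^{2\ii z(y-u)}\dd y,\qquad \pm v\ge0.
\]
Then $h_++h_-=\hat p(u)\ee^{-\ii u^2}$ on $\R$. Since $\dbar(|z|^2-2zu)=0$, we have $\dbar h_\pm=\mp\frac12p(u)\ee^{\ii|z|^2}$. Stokes' theorem on the strips $0<\pm v<1$ gives
\[
\pi q(0,\tfrac14)=\int_\R\big[h_+(u+\ii)+h_-(u-\ii)\big]\dd u-\ii\iint_{|v|<1}p(u)\ee^{\ii|z|^2}\dd u\dd v .
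\]
The first integrand is bounded by $|p|*\ee^{-2|\cdot|}$, so $\pi|q(0,\frac14)|\le3\|p\|_1$. In the nonlinear problem, Jost solutions take the place of $h_\pm$.

\section{Proof of Theorem~\ref{main}}

Sections~\ref{sec:jost} and \ref{sec:reduce} contain direct scattering estimates and a reduction to the point $(0,\frac14)$. Section~\ref{sec:stab} shows how to read off $q$ from an approximate solution of Riemann-Hilbert Problem~\ref{rhp}. We construct two such approximations, one for general data (Section~\ref{sec:extend}) and a more accurate one for localized data (Section~\ref{sec:local}), and combine them in Section~\ref{sec:glue}.

In this section $C$, $c$ and the constants in $\cO(\cdot)$ depend only on $m$. Matrices carry the Hilbert-Schmidt norm, and $\sigma_1,\sigma_3$ are the Pauli matrices. We write $h^\star(z):=\overline{h(\bar z)}$ for scalars and $\bb A^\star(z):=\sigma_1\overline{\bb A(\bar z)}\sigma_1$ for matrices.

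\subsection{Jost solutions}\label{sec:jost}
Let $\|p\|_1\le m$. For $v\ge0$, the vectors $\xi^\pm(y,z)$ are defined by the Volterra equations
\begin{equation}\label{volterra}
\begin{aligned}
\xi_1^-&=1+\int_{-\infty}^yp\,\xi_2^-\dd y',&\qquad \xi_2^-&=\int_{-\infty}^y\ee^{2\ii z(y-y')}\,\bar p\,\xi_1^-\dd y',\\
\xi_1^+&=-\int_y^\infty\ee^{2\ii z(y'-y)}p\,\xi_2^+\dd y',&\qquad \xi_2^+&=1-\int_y^\infty\bar p\,\xi_1^+\dd y'.
\end{aligned}
\end{equation}
Set $a(z):=\det(\xi^-,\xi^+)=\xi_2^+(-\infty,z)$. For real $z$ set $b(z):=\int\ee^{-2\ii zy}\,\bar p\,\xi_1^-\dd y$ and $r:=b/a$. Then $|a|^2=1+|b|^2=\ee^{2\pi\nu}$ on $\R$. Define $\bb J(y,z):=(\xi^-/a,\ \xi^+)$ for $v>0$, and $\bb J:=\bb J^\star$ for $v<0$. It is standard \cite{DZ03} that $\bb J$ is analytic in $z\in\C\setminus\R$, that $\det\bb J=1$, and that
\begin{equation}\label{Jeq}
\partial_y\bb J=-\ii z[\sigma_3,\bb J]+\begin{pmatrix}0&p(y)\\ \overline{p(y)}&0\end{pmatrix}\bb J,\qquad
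\bb J_+(y,z)=\bb J_-(y,z)\bb V(z;y,0)\quad(z\in\R).
\end{equation}
For $p\in C_c^\infty$, the function $\nu$ is of Schwartz class, and we have the trace formulae \cite{FT}
\begin{equation}\label{trace}
a(z)=\exp\left(-\ii\int_\R\frac{\nu(s)}{s-z}\dd s\right)\quad(v>0),\qquad \int_\R\nu(s)\dd s=\frac12\|p\|_2^2 .
\end{equation}
By \eqref{volterra}, $\xi_2^+(y,z)$ is the coefficient $a$ of $p\bb 1_{(y,\infty)}$. Hence $|\xi_2^+(y,s)|^2=\ee^{2\pi\nu(s;y)}$ for $s\in\R$.

\begin{lemma}[Jost estimates]\label{jost}
Let $\|p\|_1,\|\tilde p\|_1\le m$ and $\mu:=\|p-\tilde p\|_1$. Tildes denote objects belonging to $\tilde p$.
\begin{enumerate}
\item[(a)] For $v\ge0$ we have $|J_{22}|\ge1$, $|\bb J|\le C$ and $|\bb J-\tilde{\bb J}|\le C\mu$. On $\R$ we have $|r|\le\tanh m$ and $|r-\tilde r|+|\nu-\tilde\nu|\le C\mu$.
\item[(b)] For $v\ge1$ and $i\ne j$, as functions of $y$,
\[
|J_{ij}|\le C|p|*\ee^{-2|\cdot|},\qquad |J_{ij}-\tilde J_{ij}|\le C\big(|p-\tilde p|+\mu|\tilde p|\big)*\ee^{-2|\cdot|}.
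\]
\item[(c)] We have $b(z)=\int\ee^{-2\ii zy}\dd B(y)$, where $B$ is a measure supported in the convex hull of $\operatorname{supp}p$, of total variation at most $\sinh\|p\|_1$. For each nondecreasing $F\ge0$,
\[
\int F(|y|)\dd|B|(y)\le C\int F(|y|)|p(y)|\dd y.
\]
If $p\ge0$, then $\mathrm dB\ge p\dd y$ and $B(\R)=\sinh\|p\|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Iterating \eqref{volterra} gives
\[
b(z)=\sum_{j\ge0}\int_{y_1<\dots<y_{2j+1}}\overline{p(y_1)}p(y_2)\cdots\overline{p(y_{2j+1})}\,\ee^{-2\ii zY}\dd y_1\cdots\mathrm dy_{2j+1},
\]
where $Y:=y_1-y_2+\dots+y_{2j+1}$ lies in $[y_1,y_{2j+1}]$. Thus $F(|Y|)\le F(|y_1|)+F(|y_{2j+1}|)$, and (c) follows. It gives $|r|\le\tanh m$.

The exponentials in \eqref{volterra} have modulus at most $1$, so Gronwall's inequality yields $|\xi^\pm|\le C$ and $|\xi^\pm-\tilde\xi^\pm|\le C\mu$. Also $\partial_y(|\xi_2^+|^2-|\xi_1^+|^2)=-4v|\xi_1^+|^2\le0$, so $|\xi_2^+|\ge1$ and $|a|\ge1$. This proves (a). For $v\ge1$ the exponentials are bounded by $\ee^{-2|y-y'|}$, which proves (b).
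\end{proof}

Applying (a) to truncated data, we obtain
\begin{equation}\label{nutrunc}
|\nu(s;y)-\tilde\nu(s;y)|\le C\mu,\qquad |\nu(s;y)-\nu(s;y')|\le C\int_y^{y'}|p|\quad(-\infty\le y<y'\le\infty).
\end{equation}

\begin{lemma}[Regularity of $\nu$]\label{reg}
There is a real number $c_1$, depending on $p$, such that for real $s$
\begin{align}
|\nu(s)-\nu(0)|&\le C\int\min(1,|sy|)\,|p(y)|\dd y,\label{d1}\\
|\nu(s)+\nu(-s)-2\nu(0)|&\le C\int\min(1,s^2y^2)\,|p(y)|\dd y,\label{d2}\\
|\nu(s)-\nu(0)-c_1s|&\le C\int\min(1,|sy|)\min(1,|y|)\,|p(y)|\dd y\quad\text{if }|s|\le4.\label{d3}
\end{align}
\end{lemma}

\begin{proof}
We have $\nu=N(b)$, where $N(b)=\frac1{2\pi}\ln(1+|b|^2)$ has bounded first and second derivatives. Lemma~\ref{jost}(c) gives \eqref{d1} at once. Next,
\[
\nu(s)-\nu(0)=DN(b(0))\big(b(s)-b(0)\big)+\cO\big(|b(s)-b(0)|^2\big),
\]
and by Cauchy-Schwarz $|b(s)-b(0)|^2\le C\int\min(1,s^2y^2)\dd|B|$. Now \eqref{d2} follows from Lemma~\ref{jost}(c) and $|\ee^{2\ii sy}+\ee^{-2\ii sy}-2|\le4\min(1,s^2y^2)$. For $|s|\le4$, both $\min(1,s^2y^2)$ and $|\ee^{-2\ii sy}-1+2\ii sy\bb 1_{|y|\le1}|$ are at most $C\min(1,|sy|)\min(1,|y|)$, which gives \eqref{d3}.
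\end{proof}

\subsection{The phase and the reduction to a single point}\label{sec:reduce}
For a datum $p$, put
\begin{equation}\label{Theta}
n(s):=\nu(s;s),\qquad \Theta[p]:=\int_\R\psi(|s|/2)\,\frac{n(s)}s\dd s,\qquad \ell[p]:=\ell(0).
\end{equation}

\begin{lemma}[Comparison of phases]\label{phase}
The integral $\Theta[p]$ converges absolutely for $p\in L^1\cap L^2$, and is continuous on this space. If also $\int\ln_+|y|\,|p(y)|\dd y<\infty$, then $\ell[p]$ converges absolutely and
\[
\big|\Theta[p]+\ell[p]\big|\le C\int\big(\min(1,y^2)+\ln_+|y|\big)|p(y)|\dd y .
\]
\end{lemma}

\begin{proof}
By \eqref{trace}, Lemma~\ref{jost}(a) and Fatou's lemma, $\int\nu(s;y)\dd s\le\frac12\|p\|_2^2$ for every $y\ge-\infty$. For $2^j\le\pm s\le2^{j+1}$, \eqref{nutrunc} gives $0\le n(s)\le\nu(s;\pm2^j)+C\int_{2^j\le|y|\le2^{j+1}}|p|$. Summing over $j\ge j_0$, we get
\[
\int_{|s|\ge2^{j_0}}\frac{n(s)}{|s|}\dd s\le C2^{-j_0}\|p\|_2^2+C\int_{|y|\ge2^{j_0}}|p(y)|\dd y .
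\]
This proves convergence. Together with the first inequality in \eqref{nutrunc}, it also proves continuity.

Absolute convergence of $\ell[p]$ follows from \eqref{d1} and $\nu\in L^1$. Since $\int_1^2\mathrm ds/s=\int_2^4\mathrm ds/s$,
\[
\Theta[p]+\ell[p]=\int_\R\psi(|s|/2)\frac{n(s)-\nu(s)\bb 1_{s<0}}s\dd s+\left(\int_0^2-\int_2^4\right)\frac{\nu(-s)-\nu(0)}s\dd s .
\]
By \eqref{nutrunc}, $|n(s)-\nu(s)\bb 1_{s<0}|\le C\int_{|y|>|s|}|p|$, so the first term is at most $C\int\ln_+|y|\,|p|\dd y$ in modulus. In the second term we may add $c_1s$ to the numerator, because the two intervals have equal length. We conclude by \eqref{d3} and the inequality
\[
\min(1,|y|)\int_0^4\min(1,|sy|)\frac{\mathrm ds}s\le C\big(\min(1,y^2)+\ln_+|y|\big).\qedhere
\]
\end{proof}

Fix $x\in\R$ and $t>0$, and put
\begin{equation}\label{rescale}
\lambda:=2t^{1/2},\qquad p(y):=\lambda\ee^{2\ii z_0\lambda y}q_0(\lambda y).
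\end{equation}
Then $\|p\|_1=\|q_0\|_1$. Let the subscript $p$ indicate objects belonging to the datum $p$. The Galilean and scaling symmetries of \eqref{nls} give, for smooth data,
\[
q(x,t)=\lambda^{-1}\ee^{\ii x^2/(4t)}q_p(0,\tfrac14).
\]
From \eqref{volterra} we get $r_p(s)=r(z_0+s/\lambda)$ and $\nu_p(s;y)=\nu(z_0+s/\lambda;\lambda y)$. Changing variables in \eqref{Phi} and \eqref{ell} therefore shows that
\begin{equation}\label{phasescale}
\Phi(x,t)=2\Theta[p],\qquad\Phi^{\mathrm{cl}}(x,t)=-2\ell[p].
\end{equation}
The essential step is thus the following estimate, which occupies the rest of Section 3.

\begin{prop}\label{point}
Let $q$ be the solution with datum $p\in C_c^\infty(\R)$, where $\|p\|_1\le m$, and let $\eta:=\int\omega|p|\dd y$. Then
\[
q(0,\tfrac14)=2\gamma(r(0))\,\ee^{2\ii\Theta[p]}+\cO(\eta).
\]
\end{prop}

From now on $p\in C_c^\infty$, and $\bb M$ and $\bb V$ are evaluated at $(x,t)=(0,\frac14)$. The exponentials in $\bb V$ are then $\ee^{\pm\ii z^2}$.

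\subsection{Parametrices and the associated $\dbar$ problem}\label{sec:stab}
Let $\mathrm dA$ denote area measure, and write
\[
\|h\|_{1,2}:=\int_\R\Big(\int_\R|h(u+\ii v)|^2\dd v\Big)^{1/2}\dd u .
\]
By a \emph{parametrix for $p$} we mean a bounded $C^1$ matrix function $\bb G$ on $\C\setminus\R$ with $\det\bb G=1$ and the following properties.
\begin{itemize}
\item It extends continuously from each half-plane to $\R\setminus\{0\}$, where $\bb G_+=\bb G_-\bb V$.
\item Its \emph{residual} $\bb R:=(\dbar\bb G)\bb G^{-1}$ is supported in $\{|v|\le2+|u|\}$, lies in $L^1(\C)\cap L^3(\C)$, and has $\|\bb R\|_{1,2}<\infty$.
\item We have $\bb G(z)=\mathbb I+z^{-1}\bb G_1+o(z^{-1})$ as $z\to\ii\infty$ along the imaginary axis.
\end{itemize}

The next lemma requires no smallness of $\bb R$. In place of a Neumann series it uses the positivity that underlies Zhou's vanishing lemma \cite{Zhou}.

\begin{lemma}[Stability]\label{stab}
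If $\bb G$ is a parametrix for $p$ with $|\bb G|\le C$, then
\[
q(0,\tfrac14)=2\ii(\bb G_1)_{12}-\frac{2\ii}\pi\iint_\C R_{12}\dd A+\cO\big(\|\bb R\|_{1,2}^2\big).
\]
\end{lemma}

\begin{proof}
Let $\mathcal Ch(z):=\frac1\pi\iint h(\zeta)(z-\zeta)^{-1}\dd A(\zeta)$. For $h\in L^1\cap L^3$, the function $\mathcal Ch$ is continuous, vanishes at infinity, and solves $\dbar\mathcal Ch=h$. The Cauchy integral is bounded in $L^2$, with an absolute constant, from a line to any parallel line (by Plancherel's theorem) and to any perpendicular line (by Hilbert's inequality). Minkowski's inequality in $\operatorname{Re}\zeta$ then gives
\begin{equation}\label{lines}
\|\mathcal Ch\|_{L^2(\Lambda)}\le C\|h\|_{1,2}\quad\text{for every horizontal or vertical line }\Lambda .
\end{equation}

The matrix $\bb E:=\bb M\bb G^{-1}$ is bounded, is continuous on $\C\setminus\{0\}$, and satisfies $\dbar\bb E=-\bb E\bb R$ off $\R$. By the theorems of Morera and Liouville, $\bb E+\mathcal C(\bb E\bb R)$ is constant, and letting $z\to\ii\infty$ gives $\bb E=\mathbb I-\mathcal C(\bb E\bb R)$. For $\zeta\in\operatorname{supp}\bb R$ we have $v\le2+\sqrt2|\ii v-\zeta|$. So dominated convergence along the imaginary axis gives
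\[
\bb M_1-\bb G_1=-\frac1\pi\iint\bb R\dd A-\frac1\pi\iint(\bb E-\mathbb I)\bb R\dd A .
\]
By Cauchy-Schwarz in $v$, it remains to show that $\bb E-\mathbb I$ has $L^2$ norm at most $C\|\bb R\|_{1,2}$ on every vertical line.

Write $(\bb E-\mathbb I)\bb G=\bb M-\bb G=\bb F^0+\bb F$, where $\bb F^0:=-\mathcal C(\bb R\bb G)$. By \eqref{lines}, $\bb F^0$ obeys the required bound on all horizontal and vertical lines. The remainder $\bb F$ is analytic off $\R$. By \eqref{lines} applied to $\bb E\bb R$, its $L^2$ norms on horizontal lines are bounded, so it lies in the Hardy space $H^2$ of each half-plane. Its boundary values satisfy
\[
\bb F_+=\bb F_-\bb V+\bb F^0(\bb V-\mathbb I).
\]
The two Hardy spaces are orthogonal in $L^2(\R)$. Moreover, the Hermitian part of $\bb V$ is $\operatorname{diag}(1-|r|^2,1)$, which is at least $(\cosh m)^{-2}\mathbb I$. Taking the real part of the inner product with $\bb F_-$, we get
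\[
(\cosh m)^{-2}\|\bb F_-\|_2^2\le C\|\bb F^0\|_{L^2(\R)}\|\bb F_-\|_2 .
\]
Hence $\|\bb F_\pm\|_2\le C\|\bb R\|_{1,2}$. Cauchy's formula and Hilbert's inequality transfer this bound to every vertical line. Since $|\bb G^{-1}|\le C$, the proof is complete.
\end{proof}

\subsection{Nonanalytic extension by Jost solutions}\label{sec:extend}
The analogue of the functions $h_\pm$ of Section~\ref{sec:linear} is
\[
\bb A(z):=\ee^{\ii|z|^2\sigma_3/2}\,\bb J(u,z)\,\ee^{-\ii|z|^2\sigma_3/2},\qquad u=\operatorname{Re}z .
\]
We have $\bb A=\bb A^\star$. Using \eqref{Jeq}, $\dbar u=\frac12$ and $\dbar|z|^2=z$, we find that
\begin{equation}\label{Aeq}
\bb A_+=\bb A_-\bb V\ \text{ on }\R,\qquad
\dbar\bb A=\bb W\bb A,\qquad \bb W:=\frac12\begin{pmatrix}0&p(u)\ee^{\ii|z|^2}\\ \overline{p(u)}\ee^{-\ii|z|^2}&0\end{pmatrix}.
\end{equation}
The matrix $\bb W$ is integrable in $u$ but does not decay in $v$, so we must cut it off. Fix a smooth function $\chi(v)$ that vanishes for $v\le1$ and equals $1$ for $v\ge2$. For $v>0$ put
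\[
\bb K:=\begin{pmatrix}(1+\chi^2A_{12}A_{21})/A_{22}&\chi A_{12}\\ \chi A_{21}&A_{22}\end{pmatrix},\qquad \bb H:=\bb K^{-1}\bb A,
\]
and put $\bb H:=\bb H^\star$ for $v<0$. Since $\det\bb K=\det\bb A=1$, we have $\bb H=\mathbb I$ for $|v|\ge2$. Also $\bb H=A_{22}^{\sigma_3}\bb A$ for $0<v\le1$. The diagonal factor spoils the jump condition. We restore it by setting
\begin{equation}\label{G}
\delta(z):=\exp\left(\ii\int_\R\frac{n(s)}{s-z}\dd s\right),\qquad \bb G:=\delta^{\sigma_3}\bb H .
\end{equation}

\begin{lemma}[Parametrix for general data]\label{general}
The matrix $\bb G$ is a parametrix for $p$. It is diagonal for $|v|\ge2$, and $|\bb G|+|\delta|+|\delta|^{-1}\le C$. Its residual is $\bb R=\delta^{\sigma_3}\bb S\delta^{-\sigma_3}$, where $\bb S$ vanishes for $|v|\ge2$ and
\begin{equation}\label{Sbound}
|\bb S(z)|\le C\big(|p|+|p|*\ee^{-2|\cdot|}\big)(u).
\end{equation}
If $\tilde{\bb S}$ belongs to a second datum $\tilde p\in C_c^\infty$ with $\|\tilde p\|_1\le m$, then
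\begin{equation}\label{Slip}
\int_\R\sup_v|\bb S-\tilde{\bb S}|\dd u\le C\|p-\tilde p\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
The function $n$ is smooth. It vanishes for large positive $s$ and equals $\nu$ for large negative $s$. So $\delta$ has continuous boundary values and the required expansion at $\ii\infty$. As $n$ is real and $0\le n\le C$, the quantity $\ln|\delta|=-\int n(s)v|s-z|^{-2}\dd s$ is bounded. Lemma~\ref{jost}(a) gives $|\bb H|\le C$.

For real $u$ let $d:=(A_{22})_+(u)=\xi_2^+(u,u)$. Then $\delta_+/\delta_-=\ee^{-2\pi n}=|d|^{-2}$, that is, $\delta_+d=\delta_-/\bar d$. Since
\[
\bb G_+=(\delta_+d)^{\sigma_3}\bb A_+,\qquad \bb G_-=(\delta_-/\bar d)^{\sigma_3}\bb A_-,
\]
the jump condition follows from \eqref{Aeq}.

The residual has the stated form with $\bb S:=(\dbar\bb H)\bb H^{-1}=\bb S^\star$. For $v>0$,
\[
\bb S=\bb K^{-1}\bb W\bb K-\bb K^{-1}\dbar\bb K .
\]
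Use \eqref{Aeq} to evaluate $\dbar A_{ij}$. Each entry of $\bb S$ is then a finite sum of products of two factors. The first is a fixed polynomial in $A_{ij}$, $1/A_{22}$, $\chi$ and $\ee^{\pm\ii|z|^2}$. The second is one of
\[
p(u),\qquad\overline{p(u)},\qquad\chi'A_{12},\qquad\chi'A_{21}.
\]
By Lemma~\ref{jost}(a), the first factor is bounded, and it changes by at most $C\|p-\tilde p\|_1$ when $p$ is replaced by $\tilde p$. Since $\chi'$ is supported in $v\ge1$, Lemma~\ref{jost}(b) controls the second factor and its change. This gives \eqref{Sbound} and \eqref{Slip}.
\end{proof}

At this point \eqref{disp} is already established for smooth data. Indeed, $(\bb G_1)_{12}=0$ and $\|\bb R\|_{L^1}+\|\bb R\|_{1,2}\le C\|p\|_1$, so Lemma~\ref{stab} gives $|q(0,\frac14)|\le C\|p\|_1$.

\subsection{Localized data and the model problem of Its}\label{sec:local}
In this subsection we assume that $\operatorname{supp}p\subset[-1,1]$ and that $k:=r(0)\ge0$. Put $\nu_0:=\nu(0)$, so that $1-k^2=\ee^{-2\pi\nu_0}=|a(0)|^{-2}$. Abbreviate
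\[
\bb L[h]:=\begin{pmatrix}1&0\\h\ee^{\ii z^2}&1\end{pmatrix},\qquad \bb U[h]:=\begin{pmatrix}1&h\ee^{-\ii z^2}\\0&1\end{pmatrix}.
\]
The jump matrix has the usual factorizations
\begin{equation}\label{factor}
\bb V=\bb U[-\bar r]\,\bb L[r]=\bb L\Big[\frac r{1-|r|^2}\Big](1-|r|^2)^{\sigma_3}\,\bb U\Big[\frac{-\bar r}{1-|r|^2}\Big].
\end{equation}
Let $\bb V_k$ be the matrix obtained by replacing $r$ with the constant $k$.

We quote the parabolic cylinder solution of the model problem \cite{Its}, in the form given in \cite[\S3.4]{DMM}. \emph{There is a matrix $\bb Y(z)$ with $\det\bb Y=1$, analytic in $\C\setminus\R$ and continuous up to the boundary, such that $\bb Y_+=\bb Y_-\bb V_k$. It is bounded in $z$, uniformly for $0\le k\le\tanh m$. With the principal branch of the power,}
\begin{equation}\label{Y}
\bb Y(z)z^{-\ii\nu_0\sigma_3}=\mathbb I+z^{-1}\bb Y_1+\cO(z^{-2})\quad(z\to\pm\ii\infty),\qquad 2\ii(\bb Y_1)_{12}=2\gamma(k).
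\end{equation}
To obtain $\bb Y$, continue the matrix $\bb P(z;k)$ of \cite{DMM} analytically from the two sectors that contain the imaginary half-axes. In the other four sectors this multiplies $\bb P$ by a bounded triangular jump matrix.

We shall need one symmetry. The matrix $\sigma_3\bb Y(-z)\sigma_3\ee^{\mp\pi\nu_0\sigma_3}$, for $\pm v>0$, has the same jump as $\bb Y$, because $\ee^{-\pi\nu_0\sigma_3}\sigma_3\bb V_k^{-1}\sigma_3\ee^{-\pi\nu_0\sigma_3}=\bb V_k$. It also has the same leading behavior at $\ii\infty$. By Liouville's theorem it equals $\bb Y$, and so
\begin{equation}\label{parity}
Y_{11}(-z)^2=\frac{Y_{11}(z)^2}{1-k^2},\qquad Y_{12}(-z)^2=(1-k^2)Y_{12}(z)^2\qquad(v>0).
\end{equation}

Following \cite[\S3.2]{DMM}, we introduce
\begin{equation}\label{f}
f(z):=\exp\left(\ii\int_{-\infty}^0\frac{z(\nu(s)-\nu_0)}{s(s-z)}\dd s\right)
=\ee^{\ii\ell[p]}z^{-\ii\nu_0}\exp\left(\ii\int_{-\infty}^0\frac{\nu(s)}{s-z}\dd s\right).
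\end{equation}
Then $f^\star=1/f$, and $f_+/f_-=(1-|r|^2)/(1-k^2)$ on the negative axis. By Lemma~\ref{jost}(c), $b$ is entire and $|b(z)|\le C\ee^{2|v|}$. Define
\[
\rho:=\frac b{af^2}\quad(v>0),\qquad\rho:=(1-k^2)\frac{b\,a^\star}{f^2}\quad(v<0).
\]
The trace formula \eqref{trace} gives
\[
\frac{a(z)}{a(0)}=\exp\left(-\ii\int_\R\frac{z(\nu(s)-\nu_0)}{s(s-z)}\dd s\right)\qquad(v>0),
\]
since both sides have the same logarithmic derivative and tend to $1$ as $z\to0$. Hence in both half-planes $\rho$ is given by the single formula
\begin{equation}\label{rho}
\rho(z)=\frac{b(z)}{a(0)}\ee^{\ii g(z)},\qquad g(z):=z\int_\R\frac{\nu(s)-\nu_0}{|s|(s-z)}\dd s .
\end{equation}
Both $\ln|f|$ and $\operatorname{Im}g$ are Poisson integrals of bounded functions. Therefore $|f|^{\pm1}\le C$, $|\operatorname{Im}g|\le C$ and $|\rho|\le C\ee^{2|v|}$.

\begin{lemma}[Odd and even parts of $\rho$]\label{rholemma}
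On the set $\Sigma:=\{z\neq0:\frac12|u|\le|v|\le|u|\}$,
\[
|\rho(z)-k|\le C\eta^{1/2}|z|^{1/2}\ee^{3|z|},\qquad|\rho(z)+\rho(-z)-2k|\le C\eta|z|\ee^{3|z|}.
\]
\end{lemma}

\begin{proof}
For $z\in\Sigma$ and $s\in\R$ we have $|s\pm z|\ge c(|s|+|z|)$. Note also that
\[
g(z)+g(-z)=2z^2\int_0^\infty\frac{\nu(s)+\nu(-s)-2\nu_0}{s(s^2-z^2)}\dd s .
\]
For $j=1,2$ and $0<|y|\le1$, putting $\sigma:=|yz|^j$, we have
\[
\int_0^\infty\frac{\min(1,|sy|^j)\,|z|^j}{s(s^j+|z|^j)}\dd s=\frac{\sigma\ln(1+\sigma^{-1})+\ln(1+\sigma)}j\le C|y|^j\ln\frac\ee{|y|}\,\big(|z|^j+|z|^{j/2}\big).
\]
Here we used $\ln(1+\sigma^{-1})\le j\ln(1/|y|)+|z|^{-j/2}$. By Cauchy-Schwarz, $\int|y|\ln(\ee/|y|)|p|\dd y\le(m\eta)^{1/2}$. Thus \eqref{d1} and \eqref{d2} give
\[
|g(z)|\le C\eta^{1/2}\big(|z|+|z|^{1/2}\big),\qquad|g(z)+g(-z)|\le C\eta\big(|z|^2+|z|\big).
\]
Lemma~\ref{jost}(c) gives
\[
|b(z)-b(0)|\le C\eta^{1/2}|z|\ee^{2|z|},\qquad|b(z)+b(-z)-2b(0)|\le C\eta|z|^2\ee^{2|z|}.
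\]
As $\operatorname{Im}g$ is bounded, \eqref{rho} implies $|\rho-k|\le C(|b-b(0)|+|g|)$ and
\[
a(0)(\rho-k)=b-b(0)+\ii b(0)g+\cO\big(|b-b(0)||g|+|g|^2\big).
\]
Both estimates follow.
\end{proof}

Let $\kappa$ be a smooth function of $\arg z$ with $\kappa(-z)=\kappa(z)$, equal to $1$ for $|v|\le\frac12|u|$ and to $0$ for $|v|\ge|u|$. Define
\[
\bb T:=\begin{cases}
\bb L[\kappa(\rho-k)],&u\ge0,\ v>0,\\
\bb U[-\kappa(\rho^\star-k)/(1-k^2)],&u<0,\ v>0,\\
\bb L[-\kappa(\rho-k)/(1-k^2)],&u<0,\ v<0,\\
\bb U[\kappa(\rho^\star-k)],&u\ge0,\ v<0,
\end{cases}
\qquad\bb G^\circ:=\ee^{-\ii\ell[p]\sigma_3}\,\bb Y\,\bb T\,f^{\sigma_3}.
\]

\begin{lemma}[Parametrix for localized data]\label{local}
The matrix $\bb G^\circ$ is a parametrix for $p$, with $|\bb G^\circ|\le C$ and $2\ii(\bb G_1^\circ)_{12}=2\gamma(k)\ee^{-2\ii\ell[p]}$. Its residual satisfies
\[
\|\bb R^\circ\|_{1,2}\le C\eta^{1/2},\qquad\left|\iint_\C R^\circ_{12}\dd A\right|\le C\eta .
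\]
\end{lemma}

\begin{proof}
In each quadrant the exponential in $\bb T$ has modulus $\ee^{-2|uv|}$. On the support of $\kappa$ we have $2|v|-2|uv|\le2|v|-2v^2\le\frac12$. So $\bb T$ and $\bb G^\circ$ are bounded. On the imaginary axis $\bb T=\mathbb I$, and the normalization and the value of $(\bb G^\circ_1)_{12}$ follow from \eqref{Y} and \eqref{f}.

The jump condition is equivalent to $\bb T_-^{-1}\bb V_k\bb T_+=f_-^{\sigma_3}\bb Vf_+^{-\sigma_3}$. By \eqref{factor}, both sides equal $\bb U[-\overline{\rho_+}]\,\bb L[\rho_+]$ for $u>0$. For $u<0$ both sides equal
\[
\bb L\Big[\frac{\rho_-}{1-k^2}\Big](1-k^2)^{\sigma_3}\,\bb U\Big[\frac{-\overline{\rho_-}}{1-k^2}\Big],
\]
because $r/(1-|r|^2)=b\bar a$.

Since $\bb T$ is unipotent and triangular, $\bb R^\circ=\ee^{-\ii\ell[p]\sigma_3}\bb Y(\dbar\bb T)\bb Y^{-1}\ee^{\ii\ell[p]\sigma_3}$, and in $\dbar\bb T$ the derivative falls only on $\kappa$. So $\bb R^\circ$ vanishes off $\Sigma$. On $\Sigma$ we have $|\dbar\kappa|\le C/|z|$ and $2|uv|\ge\frac45|z|^2$. By Lemma~\ref{rholemma},
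\[
|\bb R^\circ|\le C\eta^{1/2}|z|^{-1/2}\ee^{3|z|-4|z|^2/5}\,\bb 1_\Sigma .
\]
Thus $\bb R^\circ\in L^1\cap L^3$ and $\|\bb R^\circ\|_{1,2}\le C\eta^{1/2}$.

Finally, let $I(z):=(\bb Y(\dbar\bb T)\bb Y^{-1})_{12}$. This equals $-Y_{12}^2\,\dbar T_{21}$ where $\bb T$ is lower triangular, and $Y_{11}^2\,\dbar T_{12}$ where $\bb T$ is upper triangular. Using \eqref{parity} and the fact that $\dbar\kappa$ is odd, we get for $v>0$
\[
I(z)+I(-z)=\begin{cases}
-Y_{12}(z)^2\,\dbar\kappa(z)\,\ee^{\ii z^2}\big(\rho(z)+\rho(-z)-2k\big),&u>0,\\[2pt]
-(1-k^2)^{-1}Y_{11}(z)^2\,\dbar\kappa(z)\,\ee^{-\ii z^2}\big(\rho^\star(z)+\rho^\star(-z)-2k\big),&u<0.
\end{cases}
\]
By Lemma~\ref{rholemma} this is at most $C\eta\,\ee^{3|z|-4|z|^2/5}$ in modulus. Integrating over $v>0$ gives the last estimate.
\end{proof}

\subsection{Combining the parametrices and solving the Cauchy problem}\label{sec:glue}

\begin{proof}[Proof of Proposition~\ref{point}]
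Let $p^\flat:=\theta p$, where $\theta\in C_c^\infty(-1,1)$, $0\le\theta\le1$, and $\theta=1$ on $[-\frac12,\frac12]$. Objects belonging to $p^\flat$ carry the superscript $\flat$. We have $\eta^\flat\le\eta\le m$ and $\mu:=\|p-p^\flat\|_1\le C\eta$. Multiplying $p$ by $\ee^{\ii\vartheta}$, with $\vartheta$ a real constant, multiplies $q$ and $\gamma(r(0))$ by $\ee^{\ii\vartheta}$ and leaves $\Theta$ unchanged. So we may assume that $k:=r^\flat(0)\ge0$.

Let $\bb G$ and $\bb G^\flat$ be the parametrices of Lemma~\ref{general} for $p$ and $p^\flat$. Let $\bb G^\circ$ be the parametrix of Lemma~\ref{local} for $p^\flat$. Put
\[
\phi:=\Theta[p]-\Theta[p^\flat],\qquad\bb D:=\ee^{\ii\phi\sigma_3},\qquad
\bb X:=\bb D\bb G^\circ(\bb G^\flat)^{-1}\bb D^{-1},\qquad\widehat{\bb G}:=\bb X\bb G .
\]
The bounded matrix $\bb X$ has no jump across $\R\setminus\{0\}$. Hence $\widehat{\bb G}$ is a parametrix for $p$, with $|\widehat{\bb G}|\le C$ and residual
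\begin{equation}\label{Rhat}
\widehat{\bb R}=\bb D\bb R^\circ\bb D^{-1}+\bb X\big(\bb R-\bb D\bb R^\flat\bb D^{-1}\big)\bb X^{-1}.
\end{equation}
Since $\bb G$ and $\bb G^\flat$ are diagonal for $v\ge2$, we have $(\widehat{\bb G}_1)_{12}=\ee^{2\ii\phi}(\bb G_1^\circ)_{12}$.

The number $\phi$ need not be small. It is chosen to make the second term in \eqref{Rhat} small. By \eqref{Theta} and \eqref{G},
\[
\frac{\delta(z)}{\ee^{\ii\phi}\delta^\flat(z)}=\exp\left(\ii\int_\R\big(n(s)-n^\flat(s)\big)\left[\frac1{s-z}-\frac{\psi(|s|/2)}s\right]\dd s\right),
\]
and $|n-n^\flat|\le C\mu$ by \eqref{nutrunc}. Let $0<|v|\le2$. Splitting the integral at $|s|=2|u|+8$ shows that the bracket has $L^1(\mathrm ds)$ norm at most $C\ln((4+|u|)/|v|)$. As $\delta$ and $\delta^\flat$ are bounded above and below in modulus,
\[
|\delta-\ee^{\ii\phi}\delta^\flat|\le C\mu\ln\frac{4+|u|}{|v|}.
\]
By \eqref{Sbound}, $|\bb S^\flat|\le C(|p^\flat(u)|+\ee^{-2|u|})$. Consequently
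\[
\big|\bb R-\bb D\bb R^\flat\bb D^{-1}\big|\le C|\bb S-\bb S^\flat|+C\mu\big(|p^\flat(u)|+\ee^{-2|u|}\big)\ln\frac{4+|u|}{|v|}
\]
for $0<|v|\le2$, and the left-hand side vanishes for $|v|\ge2$. By \eqref{Slip}, it has norm at most $C\mu$ both in $\|\cdot\|_{1,2}$ and in $L^1(\C)$.

Together with Lemma~\ref{local}, this gives $\|\widehat{\bb R}\|_{1,2}^2\le C\eta$ and $|\iint\widehat R_{12}\dd A|\le C\eta$. So Lemma~\ref{stab} yields
\[
q(0,\tfrac14)=2\gamma(k)\,\ee^{2\ii(\phi-\ell[p^\flat])}+\cO(\eta).
\]
By Lemma~\ref{phase} applied to $p^\flat$, we have $\phi-\ell[p^\flat]=\Theta[p]+\cO(\eta)$. By Lemma~\ref{jost}(a) and the smoothness of $\gamma$, we have $\gamma(k)=\gamma(r(0))+\cO(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $q_0\in C_c^\infty$, \eqref{mainest} follows from Proposition~\ref{point}, \eqref{rescale}, \eqref{phasescale} and the monotonicity of $\omega$. In general, approximate $q_0$ in $L^1\cap L^2$ by functions in $C_c^\infty$ with $L^1$ norm at most $m$, and fix $t$. The solutions converge in $L^2$, so a subsequence converges for almost every $x$. The leading terms converge for every $x$, by Lemmas~\ref{jost}(a) and \ref{phase}. The right-hand sides converge because $\omega\le1$. This proves \eqref{mainest}.

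The integral in \eqref{mainest} tends to zero by dominated convergence. Finally, \eqref{disp} follows from $\omega\le1$ and $4\pi|\gamma(r)|^2=\ln(1+|b|^2)\le2\ln\cosh\|q_0\|_1\le\|q_0\|_1^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Estimate \eqref{corest} follows from \eqref{mainest}, \eqref{phasescale} and Lemma~\ref{phase}. Write $\omega_*(y):=\omega(y)+\ln_+|y|$. The first case of \eqref{rates} follows by dominated convergence. The third follows from $\omega_*(t^{-1/2}y)\le C(1+y^2)t^{-1}\ln^2t$ for $t\ge2$. For $\frac12<\beta<\frac52$ we have $|y|^{-\beta}\omega_*\in L^2$, so
\[
t^{\beta/2-1/4}\int\omega_*(t^{-1/2}y)|q_0(y)|\dd y\le\big\||y|^{-\beta}\omega_*\big\|_2\,\big\||y|^\beta q_0\big\|_2 .
\]
The left-hand side is a seminorm in $q_0$, and it tends to zero as $t\to+\infty$ for $q_0\in C_c^\infty$. By density it tends to zero for all $q_0\in L^{2,\beta}$.
\end{proof}

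\section{Proof of Theorem~\ref{sharp}}

As in the inverse theorems of approximation theory, we show that a small error forces the leading term to be smooth. In this section constants may depend on $q_0$, which satisfies the hypotheses of Corollary~\ref{cor}.

\subsection{A second-difference inequality}
Write the leading term of \eqref{classical} as $t^{-1/2}\ee^{\ii x^2/(4t)}w_0(z_0,t)$, where
\[
w_0(z,t):=\alpha(z)t^{-\ii\nu(z)},\qquad\alpha:=\gamma(r)\,\ee^{-\ii\nu\ln4-2\ii\ell},\qquad|\alpha|^2=\tfrac12\nu .
\]
The function $\alpha$ is continuous, because $\nu\in L^1$ and \eqref{d1} holds with any base point in place of $0$. Fix $z_*\in\R$ and a function $0\le\varphi\in C_c^\infty(1,2)$ with $\int\varphi=1$. Put $\varphi_*(\sigma):=\varphi(\sigma)\sigma^{\ii\nu(z_*)}$ and
\[
F_0(z):=\int\varphi_*(\sigma)w_0(z,\sigma t)\dd\sigma=\alpha(z)t^{-\ii\nu(z)}\int\varphi(\sigma)\sigma^{\ii(\nu(z_*)-\nu(z))}\dd\sigma .
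\]
Then $|F_0|\le|\alpha|$, with equality at $z_*$.

\begin{lemma}\label{second}
For $|h|\le t^{-1/2}$ we have $|F_0(z_*+h)+F_0(z_*-h)-2F_0(z_*)|\le C\cE^*(t)$.
\end{lemma}

\begin{proof}
Define $w$ by $q(x,t)=t^{-1/2}\ee^{\ii x^2/(4t)}w(z_0,t)$. It is bounded by \eqref{disp}. In the sense of distributions,
\[
\ii\partial_tw+\frac1{16t^2}\partial_z^2w=\frac2t|w|^2w,\qquad\ii\partial_tw_0=\frac2t|w_0|^2w_0 .
\]
Let $F(z):=\int\varphi_*(\sigma)w(z,\sigma t)\dd\sigma$. Then $\|F-F_0\|_\infty\le\cE^*(t)$. Subtracting the two equations and integrating by parts in $\sigma$ gives
\[
F''(z)=16t\int\Big[\ii(\sigma^2\varphi_*)'\,(w-w_0)+2\sigma\varphi_*\big(|w|^2w-|w_0|^2w_0\big)\Big]\dd\sigma ,
\]
where $w$ and $w_0$ are evaluated at $(z,\sigma t)$. Hence $\|F''\|_\infty\le Ct\,\cE^*(t)$. We may therefore take $F$ to be continuous, and its second differences with step $|h|\le t^{-1/2}$ are at most $C\cE^*(t)$. The same then holds for the continuous function $F_0$.
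\end{proof}

\subsection{The lower bounds}
To prove (i), take $z_*=0$. Lemma~\ref{second} and the triangle inequality give
\begin{equation}\label{concave}
2|\alpha(0)|-|\alpha(h)|-|\alpha(-h)|\le C\cE^*(t),\qquad|h|\le t^{-1/2}.
\end{equation}
By Lemma~\ref{jost}(c), $\mathrm dB\ge q_0\dd y\ge0$, so
\begin{equation}\label{positive}
|b(0)|^2-|b(\pm h)|^2\ge\iint\big(1-\cos2h(y-y')\big)q_0(y)q_0(y')\dd y\dd y' .
\end{equation}
As a function of $|b|^2\in(0,\sinh^2m]$, the modulus $|\alpha|$ has derivative bounded below by a positive constant. Insert \eqref{positive} in \eqref{concave} and average over $0<h<t^{-1/2}$. Since $1-s^{-1}\sin s\ge c\min(1,s^2)$, we get $\cE^*(t)\ge c\,Q(t)$, where
\[
Q(t):=\iint\min\big(1,(y-y')^2/t\big)q_0(y)q_0(y')\dd y\dd y'.
\]
Choose $Y$ with $\int_{-Y}^Yq_0>0$. Restricting to $|y'|\le Y$ and $|y|\ge2Y$ gives $Q(t)\ge c\int_{|y|\ge2Y}\min(1,y^2/t)q_0\dd y$. The integral over $|y|<2Y$ is at most $C/t$, while $Q(t)\ge Q(1)/t$ for $t\ge1$, and $Q(1)>0$. This proves (i).

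To prove (ii), choose $1\le t_j\to\infty$ such that $\epsilon(\tau)\le4^{-j}$ for $\tau\ge t_j$, and set
\[
q_0(y):=\sum_{j\ge1}2^{-j}t_j^{-1/4-\beta/2}\varphi\big(t_j^{-1/2}y\big).
\]
The series and all of its derivatives converge in $L^{2,\beta}$. By (i), $\cE^*(t_j)\ge c2^{-j}t_j^{1/4-\beta/2}$. So for some $\tau\in[t_j,2t_j]$ we have $\tau^{1/4+\beta/2}\|\cE(\cdot,\tau)\|_\infty\ge c2^{-j}\ge c2^j\epsilon(\tau)$. This proves (ii).

To prove (iii), note that $\alpha$ and $\nu$ are now smooth, and that $\nu$ is a nonzero Schwartz function. Choose $z_*$ with $\nu(z_*)\nu'(z_*)\ne0$. Then $F_0$ is $t^{-\ii\nu(z)}$ times a smooth function that is independent of $t$ and equals $\alpha(z_*)\ne0$ at $z_*$. By Taylor's formula, the second difference in Lemma~\ref{second} with $h=t^{-1/2}$ has modulus
\[
|\alpha(z_*)|\,\nu'(z_*)^2\,t^{-1}\ln^2t+\cO(t^{-1}\ln t).
\]
This completes the proof of Theorem~\ref{sharp}.\qed

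\subsection*{Remarks}
For $q_0\ge0$ in $L^1\cap L^2$, Lemma~\ref{jost}(c) gives $\nu(0)=\pi^{-1}\ln\cosh\|q_0\|_1$. Hence, by Theorem~\ref{main},
\[
\liminf_{t\to+\infty}\ t\,\|q(\cdot,t)\|_\infty^2\ge\frac1{2\pi}\ln\cosh\|q_0\|_1 .
\]
It follows that $t^{1/2}\|q(\cdot,t)\|_\infty$ cannot be bounded on any family of such data that is unbounded in $L^1$. In particular, it is not bounded on any ball about the origin in $L^{2,1/2}$.

For the same data, \eqref{positive} gives
\[
\int_0^1\frac{\nu(0)-\nu(-s)}s\dd s\ge c\iint\ln_+|y-y'|\,q_0(y)q_0(y')\dd y\dd y' .
\]
Thus for nonnegative data the classical phase at $x=0$ is finite exactly when the logarithmic moment in Corollary~\ref{cor} is finite.

We have not tried to optimize the dependence of $C$ on $m$. In particular, we do not know whether \eqref{disp} holds with the constant $(4\pi)^{-1/2}$ of the linear equation.

\end{document}
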